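\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\beta\mathbb N}
\newcommand{\pn}{\mathcal P_f(\N)}

\begin{document}
\title[Infinite linear systems in C-sets]{Infinite linear systems in C-sets and the columns property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that finite partition regular linear systems are solvable in C-sets. We extend this theorem to infinite block triangular systems: we determine exactly the bounded sequences of diagonal blocks for which all such systems are solvable in all C-sets. We then construct a system with bounded row sums which is solvable in every C-set and does not have the transfinite columns property. This disproves two conjectures of Barber, Hindman, Leader and Strauss. Finally, we give a system which is solvable in every central set but not in every C-set.
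\end{abstract}

\subjclass[2020]{Primary 05D10; Secondary 37B20, 11B13}
\keywords{C-sets, central sets, Rado systems, columns property}
\maketitle

\section{Introduction}
We write $\N$, $\Z_+$, $\Z$, $\Q$ and $\R$ for the positive integers, the non-negative integers, the integers, the rationals and the reals. A \emph{system} is a finite or countable system of homogeneous linear equations with integer coefficients, each equation having finitely many terms. It is \emph{solvable in} $F\subset\N$ if it has a solution with all coordinates in $F$. It is \emph{partition regular} if every finite partition of $\N$ has a cell in which it is solvable. A finite partition regular system is a \emph{Rado system}, and its matrix is a \emph{Rado matrix}.

A system has the \emph{transfinite columns property} if its unknowns can be partitioned into nonempty sets $I_\tau$, indexed by the ordinals $\tau<\kappa$, so that for each $\tau$ there is a rational solution $w_\tau$ with
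\begin{equation}\label{eq:col}
w_\tau=1\ \text{ on } I_\tau,\qquad w_\tau=0\ \text{ on } I_\sigma\text{ for all }\sigma>\tau .
\end{equation}
In other words, the sum of the columns in $I_\tau$ is a rational combination, possibly infinite, of the earlier columns. If one can take $\kappa\le\omega$, the system has the \emph{columns property}. The subject begins with the following theorem.

\begin{thm}[Rado \cite{R33}]
A finite system is partition regular if and only if it has the columns property.
\end{thm}

To say in which cells the solutions can be found, we need some notions of largeness. Let $\pn$ be the set of nonempty finite subsets of $\N$. The \emph{IP-system} generated by a sequence $(s_i)$ in an abelian group is the family of sums $s_\alpha=\sum_{i\in\alpha}s_i$, $\alpha\in\pn$. Write $\mathbf 1=(1,\dots,1)$. A set $F\subset\N$ is a \emph{J-set} if for every $k$ and every IP-system $\{s_\alpha\}$ in $\Z^k$ there are $t\in\N$ and $\alpha$ with $t\mathbf 1+s_\alpha\in F^k$.

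Now let $F$ belong to an idempotent ultrafilter $p\in(\bN,+)$. If $p$ can be chosen minimal, $F$ is \emph{central}; this agrees with Furstenberg's dynamical definition by \cite{BH90}. If $p$ can be chosen to consist of sets of positive upper Banach density, $F$ is a \emph{D-set}. If $p$ can be chosen to consist of J-sets, $F$ is a \emph{C-set} \cite{DHS08}. Every finite partition of $\N$ has a central cell, central sets are D-sets, and D-sets are C-sets by \cite{FK85}. A C-set can have upper Banach density zero \cite{H09}.

Rado systems were solved in central sets by Furstenberg and Weiss \cite{FW78,F81}, and in D-sets by Beiglb\"ock, Bergelson, Downarowicz and Fish \cite{BBDF09}. Li \cite{Li12} characterized C-sets dynamically (see Johnson \cite{J11} for arbitrary semigroups) and deduced the theorem that we strengthen here.

\begin{thm}[{\cite[Theorem 1.12]{Li12}}]\label{thm:li}
Every C-set contains a solution of every Rado system.
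\end{thm}

Later, Hindman and Strauss \cite{HS20} proved that preimages of large sets under suitable finite matrices are large. Chakraborty and Patra \cite{CP18} showed that several classes of infinite matrices, among them the segmented image partition regular and the restricted triangular ones, have images in every C-set.

Infinite systems of a different kind were found by Barber, Hindman and Leader \cite{BHL13} and by these authors with Strauss \cite{BHLS15a,BHLS15b}. Two examples are
\begin{align}
2x_n+x_{2^n}+x_{2^n+1}+\dots+x_{2^{n+1}-1}&=y_n &&(n\ge0),\label{eq:ex1}\\
x_{n,1}+\dots+x_{n,n}+d_{n,1}y_1+\dots+d_{n,k}y_k&=z_n &&(n\ge2),\label{eq:ex2}
\end{align}
where the $d_{n,i}$ are arbitrary integers. Both are solvable in every central set, although \eqref{eq:ex1} does not have the columns property. The proofs use the positive density of central sets, and so do not apply to C-sets.

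Our first result places Theorem \ref{thm:li} and these examples under one criterion. A \emph{diagonal} is a sequence $(A_n)_{n\in\N}$ of integer matrices with linearly independent rows, $A_n$ being of size $r_n\times q_n$. We allow $r_n=0$. A \emph{triangular system} with this diagonal is a system
\begin{equation}\label{eq:tri}
A_nx_n=\sum_{k<n}B_{n,k}x_k\qquad(n\in\N),
\end{equation}
where $x_n$ is a block of $q_n$ unknowns and the $B_{n,k}$ are arbitrary integer matrices. The diagonal is \emph{bounded} if the numbers $r_n$ and the entries of the $A_n$ are uniformly bounded. No bound is placed on $q_n$ or on $B_{n,k}$. For a matrix $A$ with $q$ columns, let $\Sigma(A)=A(\{0,1\}^q)$ be the set of all sums of sets of columns of $A$.

\begin{thm}\label{thm:A}
For a bounded diagonal $(A_n)$, statements (1)--(4) are equivalent.
\begin{enumerate}
\item For every C-set $F$, every triangular system with diagonal $(A_n)$ has an IP-system of solutions with all coordinates in $F$.
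\item Every triangular system with diagonal $(A_n)$ is solvable in every C-set.
\item Every triangular system with diagonal $(A_n)$ is solvable in every central set.
\item Each $A_n$ is a Rado matrix, and for each $M\in\N$,
\begin{equation}\label{eq:S}
\Sigma(A_n)+M\Z^{r_n}=\Z^{r_n}\quad\text{for all sufficiently large }n.
\end{equation}
\end{enumerate}
\end{thm}

Theorem \ref{thm:li} is the case where $r_n=0$ for $n\ge2$. Apart from an initial block with no rows, the diagonals of \eqref{eq:ex1} and \eqref{eq:ex2} consist of rows $(1,-1,\dots,-1)$ of growing length. Hence both systems are solvable in every C-set. As a further example, rows $(1,-1,3,\dots,3)$ of growing length satisfy (4), and rows $(1,-1,4,\dots,4)$ do not.

The equations in \eqref{eq:ex1} become longer and longer. A system has \emph{bounded row sums} if the sum of the absolute values of the coefficients in an equation is bounded. Barber, Hindman, Leader and Strauss \cite[Section 2]{BHLS15a} proved that a partition regular system with bounded row sums has a nonempty set of columns with sum zero. They conjectured that it must have the columns property and, as a weaker conjecture, that it must have the transfinite columns property. Both conjectures are false, even for systems solvable in all C-sets.

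\begin{thm}\label{thm:B}
There is a system with coefficients in $\{0,1,-1\}$, with at most $24$ unknowns in each equation and each unknown in at most $3$ equations, which is solvable in every C-set, and hence partition regular, but does not have the transfinite columns property.
\end{thm}

Our last result shows that neither of the two boundedness assumptions in Theorem \ref{thm:A} can be removed. In particular infinite systems, unlike finite ones, distinguish C-sets from central sets.

\begin{thm}\label{thm:C}
There are a C-set $F$, a diagonal with all $r_n\le1$, and a diagonal with all entries in $\{0,1,-1\}$, such that for each of these two diagonals every triangular system is solvable in every D-set, but some triangular system is not solvable in $F$.
\end{thm}

We follow the plan of \cite{BHL13,BHLS15a}: a finite initial part of the system is solved as a Rado system, and a covering lemma then extends the solution one block at a time. The new work lies in the covering lemmas.

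Section 2 collects the facts about C-sets that we use. Section 3 treats finite systems with a right-hand side, which supply our substitute for positive density. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections 4, 5 and 6, respectively.

\section{IP-systems and C-sets}
All intervals are intervals of integers. For $F\subset\N$ and $z\in\N$ put $-z+F=\{n\in\N:z+n\in F\}$. For $v\in\R^d$ let $|v|$ be the maximum norm and $\|v\|$ the distance from $v$ to $\Z^d$. Our reference for $\bN$ is \cite{HS12}.

\begin{lem}\label{lem:idem}
Let $p\in\bN$ be an idempotent.
\begin{enumerate}
\item Every $F\in p$ has a subset $F^\star\in p$ such that $-z+F^\star\in p$ for all $z\in F^\star$.
\item If $\theta\in\R^d$ and $\delta>0$, then $\{n\in\N:\|n\theta\|<\delta\}\in p$. In particular $m\N\in p$ for all $m\in\N$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \cite[Lemma 4.14]{HS12}. For (2), the limit of $n\theta$ along $p$ is an idempotent of the group $\R^d/\Z^d$, so it is $0$.
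\end{proof}

Given pairwise disjoint $\alpha_1,\alpha_2,\ldots\in\pn$, put $\phi(\beta)=\bigcup_{i\in\beta}\alpha_i$. The family $\{s_{\phi(\beta)}\}$ is an \emph{IP-subsystem} of $\{s_\alpha\}$. We need the Central Sets Theorem for C-sets, and a test for being a C-set.

\begin{thm}[{\cite{DHS08}, \cite[Theorem 8.2]{Li12}}]\label{thm:cst}
If $F$ is a C-set and $\{s_\alpha\}$ is an IP-system in $\Z^k$, then some IP-subsystem $\{s_{\phi(\alpha)}\}$ and some IP-system $\{t_\alpha\}$ in $\N$ satisfy $t_\alpha\mathbf 1+s_{\phi(\alpha)}\in F^k$ for all $\alpha$.
\end{thm}

\begin{prop}[{\cite[Proposition 4.13, Lemmas 7.2 and 7.3]{Li12}}]\label{prop:test}
Let $C_0\supset C_1\supset\cdots$ be J-sets. Suppose that for each $s$ and each $z\in C_s$ there is $s'$ with $z+C_{s'}\subset C_s$. Then $C_0$ is a C-set.
\end{prop}

Taking $s_\alpha=0$ in Theorem \ref{thm:cst} shows that every C-set contains an IP-system. A set $E\subset\Z^k$ is \emph{syndetic} if $E+[0,L]^k=\Z^k$ for some $L$. The next lemma is standard.

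\begin{lem}\label{lem:ip}
\begin{enumerate}
\item For $c\in\N$, every IP-system in $\Z^k$ has an IP-subsystem in $c\Z^k$.
\item A subset of $\Z^k$ which meets every IP-system is syndetic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Infinitely many generators are congruent modulo $c$. Add them in disjoint groups of $c$.

(2) If $E$ is not syndetic, its complement contains a translate of every finite set. We can then choose $s_1,s_2,\dots$ recursively so that $s_i+\sum_{j\in\alpha}s_j\notin E$ for all $\alpha\subset[1,i-1]$, including $\alpha=\emptyset$.
\end{proof}

\section{Inhomogeneous Rado systems}
In this section $A$ is an $r\times q$ Rado matrix with linearly independent rows. The first lemma adapts Furstenberg's induction along the columns property \cite[Chapter 8]{F81}.

\begin{lem}\label{lem:inhom}
Let $F$ be a C-set and $\{b_\alpha\}$ an IP-system in $\Z^r$. There are an IP-subsystem $\{b_{\phi(\alpha)}\}$ and an IP-system $\{u_\alpha\}\subset F^q$ such that $Au_\alpha=b_{\phi(\alpha)}$ for all $\alpha$.
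\end{lem}
\begin{proof}
Take $I_1,\dots,I_l$ and $w_1,\dots,w_l$ as in \eqref{eq:col}. Choose $c\in\N$ such that all $cw_\tau$ are integer vectors and $AR=c\,\mathrm{Id}$ for some integer matrix $R$. Whenever we pass to an IP-subsystem, we do so for all the IP-systems present and keep the notation.

By Lemma \ref{lem:ip} we may assume that $b_\alpha\in c\Z^r$. Then $u_\alpha=c^{-1}Rb_\alpha$ is an IP-system in $\Z^q$ with $Au_\alpha=b_\alpha$. We modify it for $\tau=l,l-1,\dots,1$ in turn.

Suppose that the coordinates of every $u_\alpha$ in $\bigcup_{\sigma>\tau}I_\sigma$ lie in $F$. Apply Theorem \ref{thm:cst} to the coordinates in $I_\tau$. After passing to an IP-subsystem, we obtain an IP-system $\{t_\alpha\}$ in $\N$ with $t_\alpha+u_\alpha(j)\in F$ for all $j\in I_\tau$ and all $\alpha$. After passing to another, $c$ divides every $t_\alpha$. Replace $u_\alpha$ by $u_\alpha+t_\alpha w_\tau$. This is again an IP-system in $\Z^q$, and $Au_\alpha$ is unchanged. By \eqref{eq:col}, its coordinates in $\bigcup_{\sigma\ge\tau}I_\sigma$ lie in $F$.
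\end{proof}

For $G\subset\N$ and $t\in\N$, let $E_t(A,G)\subset(\Z^r)^t$ be the set of all tuples $(Ag^{(1)},\dots,Ag^{(t)})$ such that $\sum_{i\in\beta}g^{(i)}\in G^q$ for every nonempty $\beta\subset[1,t]$.

\begin{cor}\label{cor:synd}
If $G$ is a C-set, then $E_t(A,G)$ is syndetic. In particular $G-G$ is syndetic in $\Z$.
\end{cor}
\begin{proof}
Take a vector $g_\beta$ of $q$ unknowns for each nonempty $\beta\subset[1,t]$, and let $\widehat A$ be the matrix of the map
\[
(g_\beta)_\beta\longmapsto\Bigl((Ag_{\{i\}})_{i\le t},\ \bigl(g_\beta-\textstyle\sum_{i\in\beta}g_{\{i\}}\bigr)_{|\beta|\ge2}\Bigr).
\]
This map is onto over $\Q$, so the rows of $\widehat A$ are independent. Lemma \ref{lem:inhom} for $A$, with $b_\alpha=0$, shows that $\widehat Ag=0$ is solvable in every C-set. Thus $\widehat A$ is a Rado matrix.

Let $\{b_\alpha\}$ be an IP-system in $(\Z^r)^t$. Lemma \ref{lem:inhom} for $\widehat A$ and $\{(b_\alpha,0)\}$ shows that some $b_\alpha$ lies in $E_t(A,G)$. Now use Lemma \ref{lem:ip}. The last assertion is the case $t=1$, $A=(1,-1)$.
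\end{proof}

\begin{lem}\label{lem:trunc}
If $A_1,\dots,A_N$ are Rado matrices with linearly independent rows, then the equations \eqref{eq:tri} with $n\le N$ form a Rado system.
\end{lem}
\begin{proof}
List the cells of a partition witnessing the columns property of $A_N$, then those for $A_{N-1}$, and so on down to $A_1$. Let $w$ be the vector attached by \eqref{eq:col} to a cell for $A_n$. Put $x_k=0$ for $k<n$ and $x_n=w$, and solve successively for $x_{n+1},\dots,x_N$ over $\Q$. This is possible because each $A_k$ has full row rank. The resulting solution is $1$ on the given cell and $0$ on all later cells.
\end{proof}

\section{Solvability of triangular systems in C-sets}
The proof of Theorem \ref{thm:A} rests on the following covering property.

\begin{prop}\label{prop:cover}
Let $(A_n)$ be a bounded diagonal satisfying (4) of Theorem \ref{thm:A}. Let $p$ be an idempotent consisting of J-sets, and let $F\in p$ satisfy $-z+F\in p$ for all $z\in F$. Let $m_1,\dots,m_t\in\N$ satisfy $m_\beta\in F$ for all nonempty $\beta\subset[1,t]$.

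Then for all sufficiently large $n$, and all $b_i\in m_i\Z^{r_n}$ $(1\le i\le t)$, there are $x^{(i)}\in(m_i\N)^{q_n}$ such that $A_nx^{(i)}=b_i$ for each $i$, and $\sum_{i\in\beta}x^{(i)}\in F^{q_n}$ for each nonempty $\beta\subset[1,t]$.
\end{prop}

We first convert the congruence condition into a statement about cubes.

\begin{lem}\label{lem:cube}
Let $(A_n)$ be a bounded diagonal satisfying \eqref{eq:S} for every $M$, and let $L\in\N$. Then $\Sigma(A_n)$ contains a translate of $[0,L]^{r_n}$ for all sufficiently large $n$.
\end{lem}
\begin{proof}
Suppose that this fails for infinitely many $n$. Only finitely many vectors occur as columns. We may therefore pass to a subsequence of these $n$ along which $r_n=r\ge1$ is constant and the multiplicity of each column is either constant or tends to infinity. Let $W$ be the finite set of all subset sums of the columns of the first kind, counted with multiplicity. Let $V$ be the set of columns of the second kind, and $H$ the group that it generates.

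Since $\Sigma(A_n)\subset W+H$, we have $W+H+M\Z^r=\Z^r$ for every $M$. So $H+M\Z^r$ has index at most $|W|$. If $H$ had infinite index, this index would be at least $M$. Hence $H$ has finite index, and choosing $M$ with $M\Z^r\subset H$ gives $W+H=\Z^r$.

Consequently there is $K\in\N$ such that every point of $[0,L]^r$ has the form $w+\sum_{v\in V}k_vv$ with $w\in W$ and $k_v\in[-K,K]$. Once every $v\in V$ occurs at least $2K$ times in $A_n$, the set $\Sigma(A_n)$ contains $K\sum_{v\in V}v+[0,L]^r$, contrary to the choice of the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
The set
\[
G=(m_1\cdots m_t)\N\cap F\cap\bigcap_{\emptyset\ne\beta\subset[1,t]}(-m_\beta+F)
\]
belongs to $p$, so it is a C-set. We claim that there is a single $L$ with
\begin{equation}\label{eq:unif}
E_t(A_n,G)+([0,L]^{r_n})^t=(\Z^{r_n})^t\quad\text{for all }n.
\end{equation}
Fix $h_1,\dots,h_t$ with all nonempty subset sums in $G$. If $A'$ is obtained from $A$ by adjoining columns, then $E_t(A',G)$ contains a translate of $E_t(A,G)$: give all the additional coordinates of $g^{(i)}$ the value $h_i$.

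Up to the order of its columns, $A_n$ is described by $r_n$ and by the multiplicities of finitely many possible columns. By Dickson's lemma, every subset of $\Z_+^k$ has finitely many minimal elements for the coordinatewise order. So there are finitely many of the matrices $A_n$ from which all the others arise by adjoining and permuting columns. Corollary \ref{cor:synd} for these matrices gives \eqref{eq:unif}.

By Lemma \ref{lem:cube}, for all large $n$ there is $c\in\Z^{r_n}$ with $c+[0,L]^{r_n}\subset\Sigma(A_n)$. Given the $b_i$, use \eqref{eq:unif} to write
\[
b_i-m_ic=A_ng^{(i)}+d_i\qquad(1\le i\le t),
\]
where $d_i\in[0,L]^{r_n}$ and all nonempty subset sums of the $g^{(i)}$ lie in $G^{q_n}$. The equation shows that $m_i$ divides $d_i$. Hence $c+d_i/m_i=A_n\varepsilon^{(i)}$ for some $\varepsilon^{(i)}\in\{0,1\}^{q_n}$. Put
\[
x^{(i)}=g^{(i)}+m_i\varepsilon^{(i)}\in(m_i\N)^{q_n}.
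\]
Then $A_nx^{(i)}=b_i$. Each coordinate of $\sum_{i\in\beta}x^{(i)}$ lies in $G$ or in $m_{\beta'}+G$ for some nonempty $\beta'\subset\beta$, and therefore in $F$.
\end{proof}

For the necessity of (4) we use a cell of Rado's colouring by the last nonzero digit.

\begin{lem}\label{lem:digit}
For $M\ge2$, the set $F_M=\{M^e(1+Mk):e,k\in\Z_+\}$ is central.
\end{lem}
\begin{proof}
The sets $C_e=F_M\cap M^e\N$ decrease. If $z=M^{e'}(1+Mk)\in C_e$, then $z+C_{e'+1}\subset C_e$. Thus $S=\bigcap_e\overline{C_e}$ is a closed subsemigroup of $\bN$ by \cite[Theorem 4.20]{HS12}.

Let $I$ be a minimal left ideal and $q\in I$. Since $C_e$ has bounded gaps, $-j+C_e\in q$ for some $j\in\N$, and so $j+q\in I\cap\overline{C_e}$. By compactness $I\cap S$ is a nonempty closed subsemigroup. It contains an idempotent, which is minimal and has $F_M$ as a member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
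The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

(3)$\Rightarrow$(4). Taking all $B_{n,k}=0$ shows that each $A_n$ is a Rado matrix. Suppose that \eqref{eq:S} fails for some $M$; then $M\ge2$. List all the scalar unknowns as $z_1,z_2,\dots$. Choose $n(1)<n(2)<\cdots$ and integer vectors
\[
b_i\notin\Sigma(A_{n(i)})+M\Z^{r_{n(i)}}
\]
so that $z_i$ belongs to a block preceding block $n(i)$. Consider the triangular system whose right-hand side is $z_ib_i$ in block $n(i)$, and $0$ in the other blocks. By (3) it has a solution in $F_M$.

Let $M^e$ be the largest power of $M$ dividing all its coordinates. After division by $M^e$, every coordinate is $0$ or $1$ modulo $M$, and some $z_i$ is $1$ modulo $M$. The equation $A_{n(i)}x_{n(i)}=z_ib_i$, read modulo $M$, contradicts the choice of $b_i$.

(4)$\Rightarrow$(1). Let $F\in p$, where $p$ is an idempotent consisting of J-sets. Replacing $F$ by $F^\star$, assume that $-z+F\in p$ for all $z\in F$. Choose an IP-system $\{m_\alpha\}\subset F$. Choose $n_1<n_2<\cdots$ so that the conclusion of Proposition \ref{prop:cover} for $m_1,\dots,m_t$ holds whenever $n>n_t$.

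We construct solutions $x^{(1)},x^{(2)},\dots$ in stages. Before stage $t$, the vectors $x^{(1)},\dots,x^{(t-1)}$ are defined on the first $n_t$ blocks and satisfy the corresponding equations. Moreover, the coordinates of $x^{(i)}$ lie in $m_i\N$, and the finite set $Z$ of all coordinates of nonempty subset sums of these vectors is contained in $F$.

By Lemma \ref{lem:trunc} and Theorem \ref{thm:li}, the first $n_t$ blocks of equations have a solution $x^{(t)}$ in
\[
m_t\N\cap F\cap\bigcap_{z\in Z}(-z+F)\in p.
\]
On these blocks all nonempty subset sums of $x^{(1)},\dots,x^{(t)}$ have their coordinates in $F$. Now take $n=n_t+1,\dots,n_{t+1}$ in turn. We have $\sum_{k<n}B_{n,k}x^{(i)}_k\in m_i\Z^{r_n}$, so Proposition \ref{prop:cover} extends all $t$ vectors to block $n$ and preserves the stated properties. This completes stage $t$. In the limit we obtain solutions which generate the required IP-system.
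\end{proof}

\section{Bounded row sums and the columns property}
We now define the system of Theorem \ref{thm:B}. A \emph{register} is a linear form
\[
y_1+y_2+y_3+y_4-y_5-y_6-y_7-y_8
\]
in eight unknowns which belong to no other register. Let $x$ be an unknown and $N\ge8$. Introduce new registers $\mu_1,\dots,\mu_{N+1}$ and $\sigma_{e,j}$ ($e\in\{0,1\}$, $1\le j<N$). Introduce also $4N$ new unknowns $u_{e,j},v_{e,j}$ ($e\in\{0,1\}$, $1\le j\le N$), the \emph{children} of $x$. With the conventions
\[
\mu_0=x,\qquad\sigma_{e,0}=0,\qquad\sigma_{e,N}=\mu_{N+e},
\]
let $\mathcal S_N(x)$ be the finite system
\begin{align}
\mu_i&=\mu_{i+1}+\mu_{i+2}&&(0\le i<N),\label{eq:fib}\\
\sigma_{e,j}-\sigma_{e,j-1}&=u_{e,j}-v_{e,j}&&(e\in\{0,1\},\ 1\le j\le N).\label{eq:path}
\end{align}

Start with one unknown and give it \emph{level} $8$. To each unknown $x$ of level $N$ attach a copy of $\mathcal S_N(x)$, and give the children of $x$ level $N+1$. Let $\mathcal S$ be the union of all these systems. The unknowns which have a level are called \emph{principal}; the others belong to registers.

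The nonzero coefficients of $\mathcal S$ are $\pm1$, and each equation involves at most $24$ unknowns. A principal unknown occurs in at most two equations, and a register in at most three. Thus Theorem \ref{thm:B} reduces to the next two statements.

\begin{lem}\label{lem:nocol}
The system $\mathcal S$ does not have the transfinite columns property.
\end{lem}

\begin{prop}\label{prop:solv}
The system $\mathcal S$ is solvable in every C-set.
\end{prop}

Let $\gamma=(1+\sqrt5)/2$, so that $\gamma^2=\gamma+1$.

\begin{proof}[Proof of Lemma \ref{lem:nocol}]
Suppose that there is a partition as in \eqref{eq:col}. Let $\tau$ be least such that $I_\tau$ contains a principal unknown $x$, and let $N$ be the level of $x$. The solution $w_\tau$ equals $1$ at $x$, and equals $0$ or $1$ at every principal unknown.

Evaluate $\mathcal S_N(x)$ at $w_\tau$. Summing \eqref{eq:path} over $j$ shows that $\mu_N$ and $\mu_{N+1}$ are integers of absolute value at most $N$. By \eqref{eq:fib}, every $\mu_i$ is an integer. Put $\ell_i=\mu_i-\gamma\mu_{i+1}$. Since $\mu_0=1$ and $\mu_1\in\Z$, we have $|\ell_0|\ge\gamma-1=\gamma^{-1}$. Also \eqref{eq:fib} gives $\ell_{i+1}=-\gamma\ell_i$ for $i<N$. Hence
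\[
\gamma^{N-1}\le|\ell_N|\le(1+\gamma)N=\gamma^2N.
\]
This is impossible: $\gamma^{N-3}>N$ for all $N\ge8$, because $\gamma^5>11$ and $\gamma>9/8$.
\end{proof}

For Proposition \ref{prop:solv} we need two classical theorems. The first makes many integers available as values of registers, and the second keeps partial sums among these integers.

\begin{thm}[Bogolyubov; see \cite{Fo54}]\label{thm:bog}
If $E\subset\Z$ is syndetic, there are $d\in\N$, $\theta\in\R^d$ and $\varepsilon>0$ with $\{n\in\Z:\|n\theta\|<\varepsilon\}\subset E+E-E-E$.
\end{thm}

\begin{thm}[Steinitz; see \cite{GS80}]\label{thm:st}
Finitely many vectors of norm at most $\rho$ in $\R^d$ with sum zero can be ordered so that all partial sums have norm at most $d\rho$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:solv}]
Let $F$ be a C-set. By Corollary \ref{cor:synd}, Theorem \ref{thm:bog} applies to $F-F$. So there are $\theta\in\R^d$ and $\varepsilon>0$ such that every element of
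\[
B=\{n\in\Z:\|n\theta\|<\varepsilon\}
\]
is the value of a register at a point of $F^8$.

Let $K$ be the closure of $\Z\theta+\Z^d$ in $\R^d$. As $K$ is a closed subgroup of $\R^d$, its identity component $V$ is a linear subspace and is open in $K$. Choose $0<\delta<1/3$ so that $(4d+2)\delta<\varepsilon$ and every $v\in K$ with $|v|<\delta$ lies in $V$. By Lemma \ref{lem:idem},
\[
F_0=\{n\in F:\|n\theta\|<\delta\}
\]
is a C-set. Fix $L$ with $F_0-F_0+[0,L]=\Z$.

Consider the group
\[
\Gamma=\{(n,v)\in\Z\times V:v-n\theta\in\Z^d\},
\]
with projections $\pi(n,v)=n$ and $g(n,v)=v$. Its bounded subsets are finite. If $h\in\Gamma$ and $|g(h)|<\varepsilon$, then $\pi(h)\in B$. Each $n\in F_0$ has a unique lift $\tilde n\in\Gamma$ with $\pi(\tilde n)=n$ and $|g(\tilde n)|<\delta$. Let
\[
D=\{\tilde u-\tilde v:u,v\in F_0\},
\]
and let $H$ be the subgroup of $\Gamma$ generated by $D$.

\medskip
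{\bf Claim 1}: $\tilde n\in H$ for every $n\in F_0$.

Since $F_0$ contains an IP-system, there are $a,b,c\in F_0$ with $a+b=c$. Then $\tilde a+\tilde b-\tilde c=(0,v)$ with $v\in\Z^d$ and $|v|<3\delta<1$. So $v=0$, and $\tilde n=(\tilde n-\tilde a)+(\tilde c-\tilde b)\in H$.

\medskip
{\bf Claim 2}: $g(H)$ is dense in $V$.

Let $Y$ be the closure of $g(D)$, a compact subset of $V$. The set $Y+[0,L]\theta+\Z^d$ is closed. By the choice of $L$ it contains $\Z\theta+\Z^d$, so it contains $V$. Thus countably many translates of $Y$ cover $V$, and those which meet $V$ lie in $V$. By Baire's theorem $Y$ has nonempty interior in $V$. The closure of $g(H)$ is therefore an open subgroup of $V$, and equals $V$.

\medskip
{\bf Claim 3}: There is $N_0>8$ such that for all $N\ge N_0$, every $h\in H$ with $|g(h)|<2\delta$ can be written as
\[
h=\xi_1+\dots+\xi_N,\qquad \xi_j\in D,\quad \pi(\xi_1+\dots+\xi_j)\in B\quad(1\le j\le N).
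\]

Choose $\xi\in D$ with $\pi(h-\xi)\in[0,L]$. Since $|g(h-\xi)|<4\delta$, the element $h-\xi$ lies in a finite subset of $H$ which does not depend on $h$. The set $D$ generates $H$, is symmetric and contains $0$. So there is $N_0>8$, independent of $h$, such that $h$ is a sum of exactly $N$ elements $\xi_j$ of $D$ for each $N\ge N_0$.

The vectors $g(\xi_j)-g(h)/N$ have sum zero and norm at most $4\delta$. After ordering them by Theorem \ref{thm:st}, we have
\[
|g(\xi_1+\dots+\xi_j)|\le4d\delta+2\delta<\varepsilon\qquad(1\le j\le N),
\]
which proves the claim.

\medskip
{\bf Claim 4}: If $N\ge N_0$, then any value of $x$ in $F_0$ extends to a solution of $\mathcal S_N(x)$ in $F$ in which the children of $x$ lie in $F_0$.

Put $h_0=\tilde x$, which is in $H$ by Claim 1. For $h_1\in H$ define $h_{i+2}=h_i-h_{i+1}$ for $0\le i<N$. Each $g(h_i)$ is an affine function of $g(h_1)$. At the point $\gamma^{-1}g(h_0)\in V$ this function takes the value $\gamma^{-i}g(h_0)$, which has norm less than $\delta$. By Claim 2 we can therefore choose $h_1\in H$ so that $|g(h_i)|<2\delta$ for all $i\le N+1$.

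Assign to $\mu_i$ the value $\pi(h_i)\in B$. For $e\in\{0,1\}$, use Claim 3 to write
\[
h_{N+e}=\sum_{j=1}^N(\tilde u_{e,j}-\tilde v_{e,j}),\qquad u_{e,j},v_{e,j}\in F_0,
\]
and assign to $\sigma_{e,j}$ the image under $\pi$ of the $j$th partial sum. Equations \eqref{eq:fib} and \eqref{eq:path} hold. All values assigned to registers lie in $B$, and different registers have disjoint sets of unknowns. So these values can be realized simultaneously with unknowns in $F$. This proves Claim 4.

\medskip
It remains to start the recursion. The systems $\mathcal S_N(x)$ with $N<N_0$ together form a finite triangular system, as follows. The unknown of level $8$ is a block with no rows. Then take the systems $\mathcal S_N(x)$ in order of level. In each, the unknowns of $\mu_1$ and of the $\sigma_{e,j}$, $1\le j<N$, form a block with no rows. The $i$th equation \eqref{eq:fib} introduces the unknowns of $\mu_{i+2}$, and each equation \eqref{eq:path} introduces $u_{e,j}$ and $v_{e,j}$. The diagonal blocks of these equations are nonzero rows with sum zero, hence Rado matrices.

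By Lemma \ref{lem:trunc} and Theorem \ref{thm:li}, this finite system has a solution in $F_0$. Claim 4 extends it, level by level, to a solution of $\mathcal S$ in $F$.
\end{proof}

\begin{rem}
We have not tried to minimize the number $24$. We do not know whether a partition regular system all of whose equations have the form $x+y=z$ must have the transfinite columns property.
\end{rem}

\section{Systems separating C-sets from D-sets}
Write $S_n(E)=E+\dots+E$, with $n$ summands. To prove Theorem \ref{thm:C} we construct a C-set all of whose sumsets are small. By Corollary \ref{cor:synd} its difference set has to be large, which leads to the following result.

\begin{thm}[Haight \cite{Ha73}; see also \cite{Ru16}]\label{thm:haight}
For every $k\in\N$ there are $q\in\N$ and $P\subset\Z/q\Z$ with $P-P=\Z/q\Z$ and $S_k(P)\ne\Z/q\Z$.
\end{thm}

The next lemma passes from pairs to larger sets by taking sumsets. A similar use of Haight's theorem appears in \cite{AHL15}.

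\begin{lem}\label{lem:D}
For each $i\in\N$ there are $M_i\ge2$ and $D_i\subset\Z/M_i\Z$ such that $0,1\in D_i$, $S_i(D_i)\ne\Z/M_i\Z$, and $D_i$ contains a translate of every set of at most $i+1$ residues.
\end{lem}
\begin{proof}
Take $M_i=q$ and $P$ from Theorem \ref{thm:haight} with $k=i(i+1)$. Given residues $\lambda_1,\dots,\lambda_{i+1}$, write $\lambda_j=a_j-a'_j$ with $a_j,a'_j\in P$. Then $\lambda_j+\sum_la'_l\in S_{i+1}(P)$ for every $j$. In particular some translate $D_i$ of $S_{i+1}(P)$ contains $\{0,1\}$. The set $S_i(D_i)$ is a translate of $S_k(P)$.
\end{proof}

Put $Q_0=1$ and $Q_i=M_1\cdots M_i$. The \emph{$i$th digit} of an integer $z$ is
\[
\operatorname{dig}_i(z)=\lfloor z/Q_{i-1}\rfloor\bmod M_i.
\]
It depends only on $z$ modulo $Q_i$. As in Hindman's example \cite{H09}, we define a set by restricting digits:
\[
F=\{z\in\N:\operatorname{dig}_i(z)\in D_i\text{ for all }i\}.
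\]

\begin{prop}\label{prop:small}
The set $F$ is a C-set. For each $n$ there is a residue $e_n$ modulo $M_{2n}$ such that $\operatorname{dig}_{2n}(z)\ne e_n$ for all $z\in S_n(F)$.
\end{prop}
\begin{proof}
Let $C_s=F\cap Q_s\N$. If $z\in C_s$, $s'\ge s$ and $Q_{s'}>z$, then $z+C_{s'}\subset C_s$, since no carries occur. By Proposition \ref{prop:test}, for the first assertion it is enough to show that $C_s$ is a J-set.

Let $\{a_\alpha\}$ be an IP-system in $\Z^k$ and put $l=\max(s,k)$. Choose $\alpha$ with $a_\alpha\in Q_l\Z^k$, and $t\in Q_l\N$ such that all coordinates of $z=t\mathbf 1+a_\alpha$ are positive. Choose $l'>l$ with $Q_{l'}$ larger than all these coordinates.

For $i=l+1,\dots,l'$ in turn, add $t_iQ_{i-1}\mathbf 1$ to $z$, where $t_i\in[0,M_i-1]$ is chosen by Lemma \ref{lem:D} so that the $i$th digits of all $k$ coordinates lie in $D_i$. This does not alter earlier digits. The total added to each coordinate is less than $Q_{l'}$, so the final coordinates are less than $2Q_{l'}$. Their digits beyond place $l'$ are therefore $0$ or $1$, and their first $l$ digits are $0$. The final vector has the form $t'\mathbf 1+a_\alpha$ with $t'\in\N$ and lies in $C_s^k$, as required.

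When $n$ numbers are added, the carry into any place lies in $[0,n-1]$. Since $0,1\in D_{2n}$, every $z\in S_n(F)$ has $\operatorname{dig}_{2n}(z)\in S_{2n}(D_{2n})$. Choose $e_n$ outside this set.
\end{proof}

For D-sets we use the following theorem.

\begin{thm}[Jin \cite{Jin02}]\label{thm:jin}
If $G\subset\N$ has positive upper Banach density, then for some $L$ the set $G+G+[0,L]$ contains arbitrarily long intervals.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $n\le Q_{2n-1}$, adding $n$ to an integer $z$ increases $\lfloor z/Q_{2n-1}\rfloor$ by $0$ or $1$. Hence for every $z$,
\begin{equation}\label{eq:hit}
\operatorname{dig}_{2n}(z+in)=e_n\quad\text{for some }i\in[0,Q_{2n}].
\end{equation}
In particular there is an integer $c_n$ with $\operatorname{dig}_{2n}(c_nn)=e_n$. Consider the two systems
\begin{align}
\sum_{j=1}^nx_{n,j}+Q_{2n}\sum_{j=1}^n(u_{n,j}-v_{n,j})&=c_ny&&(n\in\N),\label{eq:I}\\
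\sum_{j=1}^nx_{n,i,j}-\sum_{j=1}^nx_{n,0,j}&=iy&&(n\in\N,\ 1\le i\le Q_{2n}).\label{eq:II}
\end{align}
Both are triangular, with $y$ as an initial block with no rows, and then one block for each $n$. The diagonal blocks have independent rows and the columns property. Those of \eqref{eq:I} have at most one row, and those of \eqref{eq:II} have entries in $\{0,1,-1\}$.

Suppose that one of the systems has a solution in $F$, and let $n$ be the value of $y$. In \eqref{eq:I}, the number $\sum_jx_{n,j}\in S_n(F)$ is congruent to $c_nn$ modulo $Q_{2n}$, so its $2n$th digit is $e_n$. In \eqref{eq:II}, with $z=\sum_jx_{n,0,j}$, all the numbers $z+in$ in \eqref{eq:hit} lie in $S_n(F)$. Both conclusions contradict Proposition \ref{prop:small}.

Now let $E$ be a D-set, with witnessing idempotent $p$. Choose $m\in E$ with $-m+E\in p$, and put
\[
E'=\{k\in\N:mk\in E\},\qquad G=E'\cap(-1+E').
\]
The dilate $mG=m\N\cap E\cap(-m+E)$ belongs to $p$. So $G$ has positive upper Banach density, and $G-G$ is syndetic by Corollary \ref{cor:synd}. Moreover $S_n(E')\supset S_n(G)+[0,n]$. Together with Theorem \ref{thm:jin}, this shows that for all large $n$ the set $S_n(E')$ contains arbitrarily long intervals and $S_n(E')-S_n(E')=\Z$.

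For such $n$, the left-hand sides in block $n$ take any prescribed integer values with unknowns in $E'$. In \eqref{eq:I}, first choose $\sum_jx_{n,j}$ in the required class modulo $Q_{2n}$, and then choose the $u_{n,j}$ and $v_{n,j}$. In \eqref{eq:II}, given values $b_i$, choose $z\in S_n(E')$ with $z+b_i\in S_n(E')$ for all $i$. Multiplying by $m$, we see that these blocks take any prescribed values in $m\Z$ with unknowns in $E\cap m\N$.

Given any triangular system with one of the two diagonals, solve a sufficiently long initial part in the C-set $E\cap m\N$, by Lemma \ref{lem:trunc} and Theorem \ref{thm:li}. The next right-hand side is divisible by $m$, so the next block can be solved in $E\cap m\N$. Continuing in this way gives a solution in $E$.
\end{proof}

\begin{rem}
Solve \eqref{eq:I} for the $x_{n,1}$, and form the matrix which expresses all the unknowns in terms of the remaining ones. It has an image in every central set and none in $F$. Thus the C-image partition regular matrices of \cite{CP18} form a proper subclass of the centrally image partition regular matrices.
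\end{rem}

\begin{thebibliography}{99}
\bibitem{AHL15} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, \emph{Large supports are required for well-supported Nash equilibria}, APPROX/RANDOM 2015, LIPIcs 40, 78--84.

\bibitem{BHL13} B. Barber, N. Hindman and I. Leader, \emph{Partition regularity in the rationals}, J. Combin. Theory Ser. A 120 (2013), 1590--1599.

\bibitem{BHLS15a} B. Barber, N. Hindman, I. Leader and D. Strauss, \emph{Partition regularity without the columns property}, Proc. Amer. Math. Soc. 143 (2015), 3387--3399; arXiv:1401.1377.

\bibitem{BHLS15b} B. Barber, N. Hindman, I. Leader and D. Strauss, \emph{Distinguishing subgroups of the rationals by their Ramsey properties}, J. Combin. Theory Ser. A 129 (2015), 93--104; arXiv:1405.0460.

\bibitem{BBDF09} M. Beiglb\"ock, V. Bergelson, T. Downarowicz and A. Fish, \emph{Solvability of Rado systems in D-sets}, Topology Appl. 156 (2009), 2565--2571.

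\bibitem{BH90} V. Bergelson and N. Hindman, \emph{Nonmetrizable topological dynamics and Ramsey theory}, Trans. Amer. Math. Soc. 320 (1990), 293--320.

\bibitem{CP18} S. Chakraborty and S. K. Patra, \emph{Infinite image partition regular matrices -- solution in C-sets}, arXiv:1804.01051.

\bibitem{DHS08} D. De, N. Hindman and D. Strauss, \emph{A new and stronger central sets theorem}, Fund. Math. 199 (2008), 155--175.

\bibitem{Fo54} E. F\o lner, \emph{Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. 2 (1954), 5--18.

\bibitem{F81} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton Univ. Press, 1981.

\bibitem{FK85} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. 45 (1985), 117--168.

\bibitem{FW78} H. Furstenberg and B. Weiss, \emph{Topological dynamics and combinatorial number theory}, J. Analyse Math. 34 (1978), 61--85.

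\bibitem{GS80} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. 14 (1980), 125--126.

\bibitem{Ha73} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika 20 (1973), 109--118.

\bibitem{H09} N. Hindman, \emph{Small sets satisfying the Central Sets Theorem}, Integers 9 Supplement (2009), Article 5.

\bibitem{HS12} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HS20} N. Hindman and D. Strauss, \emph{Image partition regular matrices and concepts of largeness}, New York J. Math. 26 (2020), 230--260.

\bibitem{Jin02} R. Jin, \emph{The sumset phenomenon}, Proc. Amer. Math. Soc. 130 (2002), 855--861.

\bibitem{J11} J. H. Johnson, \emph{A dynamical characterization of C sets}, arXiv:1112.0715.

\bibitem{Li12} J. Li, \emph{Dynamical characterization of C-sets and its application}, Fund. Math. 216 (2012), 259--286; arXiv:1110.5435.

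\bibitem{R33} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933), 424--470.

\bibitem{Ru16} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.
\end{thebibliography}
\end{document}
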